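\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\String}{\mathsf{String}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\BSpin}{\mathsf{BSpin}}
\newcommand{\bsp}{\mathsf{BString}(n)^p_c}
\newcommand{\bspp}{{\mathsf{BString}(n)^p_c}^+}
\newcommand{\cS}{\mathcal S}
\newcommand{\uU}{\underline{U(1)}}
\newcommand{\half}{\tfrac12}
\newcommand{\cs}{\mathrm{cs}_3}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{String principal bundles and their curvature:\\
a short proof of the lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
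Sheng, Xu and Zhu constructed a 2-stack of string principal bundles with
connection data. They showed that a spin bundle with connection lifts to it
exactly when $\half p_1$ vanishes, and that the lifts with a prescribed
Deligne cocycle form a torsor of a quotient of a Deligne cohomology group. We
give a short proof of both statements. Up to isomorphism, the connection data
of a lift amount to a single 3-form, so the problem splits into two
independent equations, $\delta f=F$ and $dH=(R,R)$. The class of $F$ is found
by rescaling arrows, with no computation of bibundles. The argument also
classifies the lifts when no Deligne cocycle is prescribed.
\end{abstract}

\tableofcontents

\section{Introduction}

To lift a principal bundle through a central extension of Lie groups, one
lifts its transition functions in any way, measures the failure of the cocycle
condition, and tries to remove the failure by rescaling. The string 2-group is
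a central extension of $\Spin(n)$ by $\mathsf BU(1)$. In this article we show
that the same procedure, together with the Poincar\'e lemma, solves the
lifting problem for the string principal bundles with connection data of
Sheng, Xu and Zhu \cite{SXZ}.

Without connections the answer is well known from the work of Stolz--Teichner
\cite{ST} and Redden \cite{Red}: string structures exist when $\half p_1=0$,
and they form a torsor of $H^3(M,\Z)$. There are smooth versions due to
Nikolaus--Waldorf for strict Lie 2-groups \cite{NW}, to Schreiber for
$\infty$-groups \cite{Sch}, and to Tellez-Dominguez for multiplicative gerbes
\cite[Proposition 4.6]{TD}. Waldorf \cite{Wal} defined string connections
through trivializations of the Chern--Simons 2-gerbe and attached a 3-form to
each of them. His notion is identified with that of adjusted connections in
\cite{TD,Wal26}.

Sheng, Xu and Zhu use different connection data. These form a $(3,1)$-sheaf
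$\bspp$, built on the finite dimensional string 2-group of Schommer-Pries
\cite{SP}. Let $D_2=(\uU\to\Omega^1\to\Omega^2)$ be the Deligne complex, and
let $I\subset H^2(M,D_2)$ consist of the classes whose characteristic class
and curvature both vanish.

\begin{thm}\label{thm:main}
Let $\bar P_c$ be a $\Spin(n)$-principal bundle $\bar P\to M$ with a
connection.
\begin{enumerate}
\item[\rm(i)] A lift
\[
\xymatrix{ & \bspp \ar[d]\\
M \ar@{.>}[ur] \ar[r]^-{\bar P_c} & \BSpin(n)_c}
\]
exists if and only if $\half p_1(\bar P)=0$ in $H^4(M,\Z)$.
\item[\rm(ii)] In that case, for every Deligne cocycle
$\kappa=(F,\omega^1,\omega^2,\cs(\theta_i))$ refining $\half p_1(\bar P)$, the
isomorphism classes of lifts with cocycle $\kappa$ form a torsor of
$H^2(M,D_2)/I$.
\item[\rm(iii)] In the same case, the isomorphism classes of all lifts form a
torsor of $H^3(M,\Z)\times\Omega^3_\cl(M)$.
\end{enumerate}
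\end{thm}

We prove this as Theorems \ref{thm:lift} and \ref{thm:torsor}. Parts (i) and
(ii) are \cite[Theorem 1.1]{SXZ}, in the precise form of Theorems 3.2 and 3.6
there (we use the numbering of the arXiv version). Part (iii) comes out of our
proof. It explains why their Theorem 3.6 has to fix $\kappa$, a hypothesis
which their introduction leaves unstated; see Remark \ref{rmk:orbits}.

The original proof finds the obstruction by a chase through a double complex,
followed by a computation of the associator on explicit quotient bibundles. To
construct a lift, it refines the obstruction to a Deligne cocycle, corrects
the top term of this cocycle, and solves the descent equations. Two
observations replace these steps.

The first is that the descent equations for the forms need not be solved. Half
of them are definitions, and the others say only that the curvature $H$ is a
global 3-form. A lift is therefore a lift without connection together with an
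arbitrary primitive $H$ of the Pontryagin form (Proposition \ref{pro:split}).
The subgroup $I$ then appears as the kernel of the map
$H^2(M,D_2)\to H^3(M,\Z)\times\Omega^3_\cl(M)$. We have not seen this splitting
stated, but \cite{SXZ} contains two traces of it: the isomorphism at the end
of the proof of Theorem 3.6, and the construction of Courant lifts from $H$ in
Section 4.

The second is that the obstruction cocycle and the cocycle defining
$\String(n)$ measure the failure of the same three diagrams to commute, for
two choices of arrows. The ratio of the two choices is the required cochain
(Lemma \ref{lem:class}). This is the classical reason why the Postnikov
invariant of a discrete 2-group is well defined, see \cite[Section 8]{BL},
applied here to a cover.

Only definitions are taken from \cite{SXZ}, and none of the lifting theorems
mentioned above is used.

\section{Preliminaries on covers and Deligne cohomology}

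Manifolds are Hausdorff and second countable. On a simplicial manifold,
$\delta$ is the alternating sum of the pullbacks along the face maps $d_i$,
written multiplicatively for $U(1)$-valued functions. On the nerve
$U(M)_\bullet$ of an open cover $\{U_i\}$ of $M$ it is the \v Cech
differential. We abbreviate $(2\pi\sqrt{-1}\,f)^{-1}df$ to $d\log f$.

We use the following textbook facts \cite[Chapter 1]{Bry}. Sheaf cohomology of
$M$ is computed by \v Cech cochains in the limit over all covers; for $\uU$
and $D_2$ any one good cover suffices. For $k\ge1$ we have
$H^k(M,\uU)\cong H^{k+1}(M,\Z)$, and every \v Cech $k$-cocycle of differential
forms is a coboundary. Classes in $H^2(M,D_2)$ are represented by triples
$(z_{ijk},\alpha_{ij},\beta_i)$ of $U(1)$-valued functions, 1-forms and
2-forms with
\begin{equation}\label{eq:deligne}
\delta z=1,\qquad \delta\alpha+d\log z=0,\qquad \delta\beta-d\alpha=0.
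\end{equation}
The characteristic class is $[z]\in H^3(M,\Z)$ and the curvature is the closed
3-form $d\beta$. Thus $I$ is the kernel of
\[
\chi:H^2(M,D_2)\longrightarrow H^3(M,\Z)\times\Omega^3_\cl(M),\qquad
[z,\alpha,\beta]\longmapsto([z],-d\beta).
\]

The next lemma is standard, compare \cite[Lemma 7.2.3.5]{Lur}.

\begin{lem}\label{lem:refine}
Fix $k\ge0$ and an open cover of each $U_{i_0\dots i_k}$. There is a
refinement $V_a\subset U_{r(a)}$ of $\{U_i\}$ such that each nonempty
$V_{a_0\dots a_k}$ lies in a member of the cover of $U_{r(a_0)\dots r(a_k)}$.
\end{lem}
\begin{proof}
We may assume that $\{U_i\}$ is locally finite. Choose a metric on $M$. For
$a\in M$ choose $r(a)$ and a ball $V_a=B(a,\epsilon_a)$ so that
$B(a,2\epsilon_a)\subset U_{r(a)}$, and so that $V_a$ lies in a member of the
cover of each of the finitely many $U_{i_0\dots i_k}$ containing $a$. If
$V_{a_0},\dots,V_{a_k}$ have a common point, the centre of the one of least
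radius lies in every $B(a_l,2\epsilon_{a_l})$, hence in
$U_{r(a_0)\dots r(a_k)}$. That ball then lies in a member of the given cover.
\end{proof}

So whatever can be chosen locally on the intersections can be chosen on the
whole intersections after a refinement. We make such refinements freely and
keep the name $\{U_i\}$.

\section{String principal bundles and their lifts}

\subsection{The finite dimensional string 2-group}

Put $G=\Spin(n)$. We recall the model of \cite{SP}, with the conventions of
\cite[Section 3.1]{SXZ}. A simplicial cover $X_\bullet\to N_\bullet$ is a map
of simplicial manifolds in which each $X_k$ is the disjoint union of an open
cover of $N_k$. Write $X_k^{[q]}$ for the $q$-fold fibre product over $N_k$.
The groups $C^\infty(X_k^{[q+1]},U(1))$ form a double complex with total
differential $D=\delta+(-1)^k\partial$, where $\partial$ is the \v Cech
differential of $X_k\to N_k$. Its cocycles define classes in
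$H^\bullet(N_\bullet,\uU)$, compatibly with pullback \cite[Section 2.1]{WZ}.

Take a good simplicial cover $Y_\bullet\to BG_\bullet$ of the nerve of $G$ and
a normalized cocycle $(\Theta,\Phi,\eta)$ representing
$\half p_1\in H^4(BG,\Z)\cong H^3(BG_\bullet,\uU)$. Its entries are functions
on $Y_3$, $Y_2^{[2]}$ and $Y_1^{[3]}$; entries of simplicial degree $0$ are
always $1$ and are omitted. The Lie 2-group $\String(n)$ is defined as
follows.
\begin{itemize}
\item Its groupoid is $Y_1^{[2]}\times U(1)\rightrightarrows Y_1$. The arrow
$(x,x',z)$ followed by $(x',x'',z')$ is $(x,x'',zz'\eta(x,x',x'')^{-1})$.
\item Its product is given on the cover $Y_2$ of $G^2$. The objects
$d_2y,d_0y$ are sent to $d_1y$, and the arrows $(d_2y,d_2y',z)$,
$(d_0y,d_0y',z')$ to $(d_1y,d_1y',zz'\Phi(y,y'))$.
\item Its associator $a$ is given on the cover $Y_3$ of $G^3$ by $\Theta$.
\end{itemize}

The generalized morphisms $g:U\to\String(n)$ from a manifold $U$ are the
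objects of a 2-group $\cS(U)$, whose morphisms we call arrows. Each $g$ has an
underlying map $\bar g:U\to G$. A smooth map $x:U\to Y_1$ gives an object
$g_x$, and every object is locally isomorphic to one of these. If $x,x'$ lie
over the same map to $G$, we have the arrow $t_{xx'}=(x,x',1):g_x\to g_{x'}$.
Two properties are now immediate from the formulas.
\begin{enumerate}
\item[(S1)] Maps to $G$ lift locally to objects, and objects over the same map
are locally isomorphic.
\item[(S2)] Two parallel arrows differ by a unique function $U\to U(1)$. Such
factors can be pulled out of composites and products.
\end{enumerate}
For $y:U\to Y_2$ the definition of the product provides an arrow
$u_y:g_{d_1y}\to g_{d_2y}\cdot g_{d_0y}$. In this notation the three items of
the definition read
\begin{equation}\label{eq:defect}
\begin{aligned}
t_{xx''}&=\eta(x,x',x'')\;t_{x'x''}\circ t_{xx'},\\
(t_{d_2y,d_2y'}\cdot t_{d_0y,d_0y'})\circ u_y
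 &=\Phi(y,y')\;u_{y'}\circ t_{d_1y,d_1y'},\\
a\circ(u_{d_3w}\cdot\id)\circ u_{d_1w}
 &=\Theta(w)\;(\id\cdot u_{d_0w})\circ u_{d_2w}.
\end{aligned}
\end{equation}

More generally, let $X_\bullet$ be a simplicial cover of a simplicial manifold
mapping to $BG_\bullet$. A {\bf frame} on $X_\bullet$ consists of an object
$g\in\cS(X_1)$ over the map $X_1\to G$, an arrow $t_{xx'}:g_x\to g_{x'}$ on
$X_1^{[2]}$, and an arrow $u_y:g_{d_1y}\to g_{d_2y}\cdot g_{d_0y}$ on $X_2$.
Subscripts denote pullbacks, and no condition is imposed. By (S2), the
equations \eqref{eq:defect} attach a triple of functions to every frame, which
we call its {\bf defect}. In particular $Y_\bullet$ carries a tautological
frame, whose defect is the chosen cocycle.

\begin{lem}\label{lem:rescale}
If two frames on $X_\bullet$ have isomorphic objects, their defects differ by
a coboundary.
\end{lem}
\begin{proof}
Transporting $t$ and $u$ along an isomorphism of objects does not change the
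defect, because $a$ is natural. So we may assume that the objects are equal.
By (S2) the frames are then $(g,t,u)$ and $(g,\lambda t,\varphi^{-1}u)$ for
some functions $\lambda,\varphi$. Pulling these factors out of
\eqref{eq:defect} multiplies $\Theta$ by $\delta\varphi$, $\Phi$ by
$\delta\lambda\,\partial\varphi$, and $\eta$ by $(\partial\lambda)^{-1}$. This
triple is $D(\varphi,\lambda)$.
\end{proof}

\subsection{Connection data and curvature}

Let $\bar g_{ij}$ be transition functions of $\bar P$. A {\bf precocycle} over
them consists of objects $g_{ij}\in\cS(U_{ij})$ lifting $\bar g_{ij}$ and
arrows $u_{ijk}:g_{ik}\to g_{ij}\cdot g_{jk}$. Its {\bf defect} $F$ is defined
by
\begin{equation}\label{eq:F}
a\circ(u_{ijk}\cdot\id)\circ u_{ikl}
=F_{ijkl}\;(\id\cdot u_{jkl})\circ u_{ijl}.
\end{equation}
By (S2), for any $U(1)$-valued 2-cochain $f$,
\begin{equation}\label{eq:fu}
(g,fu)\ \text{ has defect }\ F\,(\delta f)^{-1}.
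\end{equation}
A {\bf string cocycle} is a precocycle satisfying the pentagon condition
$F=1$. A 1-morphism of string cocycles $(\tilde g,\tilde u)\to(g,u)$ is given,
on a common refinement, by objects $h_i\in\cS(U_i)$ and arrows
$e_{ij}:h_i\cdot\tilde g_{ij}\to g_{ij}\cdot h_j$ compatible with $\tilde u$
and $u$. For $h_i=1$ the compatibility is
\begin{equation}\label{eq:iso}
u_{ijk}\circ e_{ik}=(e_{ij}\cdot e_{jk})\circ\tilde u_{ijk}.
\end{equation}
These are the descent data of $\cS$, viewed as a presheaf of 2-groupoids with
one object. As always, descent data can be transported along isomorphisms of
their constituents, and restriction to a refinement preserves isomorphism
classes.

Now we add connections. For an $\mathfrak{so}(n)$-valued 1-form $\theta$ put
\[
R=d\theta+\half[\theta,\theta],\qquad
\cs(\theta)=(\theta,d\theta)+\tfrac13(\theta,[\theta,\theta]),
\]
so that $d\,\cs(\theta)=(R,R)$. The invariant pairing is normalized so that
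the Chern--Weil form $(R,R)$ represents the real image of $\half p_1$. The
2-groupoid $\bsp(U)$ of \cite[Section 3.2]{SXZ} has the following cells.
\begin{itemize}
\item An object is a pair
$(\theta,B)\in\Omega^1(U,\mathfrak{so}(n))\times\Omega^2(U)$.
\item A 1-morphism $(\theta_1,B_1)\to(\theta_0,B_0)$ is a triple
$(g,A,\omega^2)$ of an object of $\cS(U)$, a 1-form and a 2-form, such that
$\theta_0=\Ad_{\bar g}\theta_1-d\bar g\,\bar g^{-1}$ and
\begin{equation}\label{eq:1mor}
B_1-B_0=\omega^2+dA,\qquad \cs(\theta_1)-\cs(\theta_0)=d\omega^2.
\end{equation}
Composition multiplies the objects of $\cS(U)$ and adds the forms.
\item A 2-morphism
$(\tilde g,\tilde A,\tilde\omega^2)\Rightarrow(g,A,\omega^2)$ is an arrow
$\tilde g\to g$, written as a function $f:U\to U(1)$, and a 1-form $\omega^1$,
such that
\begin{equation}\label{eq:2mor}
A-\tilde A=\omega^1-d\log f,\qquad \omega^2-\tilde\omega^2=-d\omega^1.
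\end{equation}
\end{itemize}
To write an arrow as a function one divides it by a reference arrow. Another
reference changes $f$ and $\omega^1$, keeping $\omega^1-d\log f$ fixed.

The plus construction \cite{NS} gives $\bspp$. An object over $M$ is a descent
datum on some cover: objects on the $U_i$, 1-morphisms on the $U_{ij}$, and
2-morphisms on the $U_{ijk}$ satisfying the pentagon condition. A 1-morphism
consists, on a common refinement, of 1-morphisms on the $U_i$ and compatible
2-morphisms on the $U_{ij}$. Forgetting all forms leaves a string cocycle, and
keeping $(\bar g_{ij},\theta_i)$ leaves a $G$-bundle with connection.

A {\bf lift} of $\bar P_c$ is an object of $\bspp(M)$ whose underlying bundle
with connection is identified with $\bar P_c$. As in the proof of
\cite[Theorem 3.6]{SXZ}, isomorphisms of lifts are the 1-morphisms inducing
the identity of $\bar P_c$. Let $L(\bar P_c)$ be the set of isomorphism
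classes of lifts. Define $L(\bar P)$ in the same way using string cocycles.

\begin{pro}\label{pro:split}
For every lift the forms $\cs(\theta_i)-dB_i$ glue to a $3$-form $H$, its
{\bf curvature}. The underlying string cocycle and the curvature give a
bijection
\[
L(\bar P_c)\;\cong\;L(\bar P)\times\{H\in\Omega^3(M)\mid dH=(R,R)\}.
\]
\end{pro}
\begin{proof}
The first equation of \eqref{eq:1mor} defines $\omega^2$, with $A$ arbitrary.
The second then becomes
\[
\cs(\theta_1)-dB_1=\cs(\theta_0)-dB_0.
\]
The first equation of \eqref{eq:2mor} defines $\omega^1$. The second then
holds automatically, since $\omega^2+dA$ and $\tilde\omega^2+d\tilde A$ both
equal $B_1-B_0$. So a 2-morphism is just an arrow, and every coherence
condition, being an equality of 2-morphisms, concerns the arrows alone.

Hence a lift of $\bar P_c$ consists of a lift of $\bar P$, arbitrary 1-forms
$A_{ij}$, and 2-forms $B_i$ for which the $\cs(\theta_i)-dB_i$ glue; the
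$\theta_i$ are dictated by the connection. Likewise, an isomorphism of the
underlying lifts of $\bar P$ extends to two such lifts, say with $A_i=0$,
exactly when their curvatures agree. As $dH=d\,\cs(\theta_i)=(R,R)$, the map
is well defined and injective. If conversely $dH=(R,R)$, then
$\cs(\theta_i)-H$ is closed, and the Poincar\'e lemma provides the $B_i$ after
a refinement.
\end{proof}

\subsection{Lifting theorem and comparison with string connections}

\begin{thm}\label{thm:lift}
The set $L(\bar P_c)$ is nonempty if and only if $\half p_1(\bar P)=0$. It is
then a torsor of $H^3(M,\Z)\times\Omega^3_\cl(M)$, where $([z],\gamma)$
multiplies $u_{ijk}$ by $z_{ijk}$ and adds $\gamma$ to the curvature.
\end{thm}

One lemma is needed.

\begin{lem}\label{lem:class}
Precocycles over $\bar g_{ij}$ exist after a refinement. The defect of any
precocycle is, after a refinement, a cocycle representing
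$\half p_1(\bar P)\in H^3(M,\uU)$.
\end{lem}
\begin{proof}
By (S1) and Lemma \ref{lem:refine} we can choose first the $g_{ij}$ and then
the $u_{ijk}$. Now let $(g,u)$ be any precocycle, with defect $F$. By Lemma
\ref{lem:refine} we may assume that $g_{ij}\cong g_{x_{ij}}$ for smooth maps
$x_{ij}:U_{ij}\to Y_1$.

The $\bar g_{ij}$ define the classifying map $U(M)_\bullet\to BG_\bullet$ of
$\bar P$. The simplicial cover
$X_\bullet=U(M)_\bullet\times_{BG_\bullet}Y_\bullet$ of $U(M)_\bullet$
receives a frame from each factor. From $Y_\bullet$ comes the tautological
frame. Its defect is the pullback of $(\Theta,\Phi,\eta)$, which represents
$\half p_1(\bar P)$. From $U(M)_\bullet$ comes the frame
$(g_{ij},\id,u_{ijk})$, whose defect is $(F,1,1)$ by \eqref{eq:F}. The two
objects on $X_1$ are isomorphic through $t_{x_{ij},x}$, so Lemma
\ref{lem:rescale} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
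A lift gives a precocycle of defect $1$, so $\half p_1(\bar P)=0$ by Lemma
\ref{lem:class}. Conversely, let $\half p_1(\bar P)=0$. The same lemma gives a
precocycle $(g,u)$ whose defect is a coboundary $\delta f$, and $(g,fu)$ is a
string cocycle by \eqref{eq:fu}. Moreover $(R,R)$ is exact, so its primitives
form a torsor of $\Omega^3_\cl(M)$. By Proposition \ref{pro:split}, it remains
to see that $H^2(M,\uU)$ acts freely and transitively on $L(\bar P)$.

A \v Cech 2-cocycle $z$ acts on string cocycles by $(g,u)\mapsto(g,zu)$. This
passes to $L(\bar P)$: by (S2), an isomorphism between two lifts remains one
when both are multiplied by $z$.

Take two lifts of $\bar P$ on a common cover. Their identifications with
$\bar P$ differ by maps $\bar h_i:U_i\to G$. Using (S1) and Lemma
\ref{lem:refine}, lift these to objects $h_i$ and transport one string cocycle
along them, so that $\bar h_i=1$. The two families $g_{ij}$ now lie over the
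same maps, so by the same two facts we may make them equal. The lifts are then
$(g,u)$ and $(g,zu)$ by (S2), and $\delta z=1$ by \eqref{eq:fu}. Thus the
action is transitive.

An isomorphism of lifts $(g,u)\to(g,zu)$ has $\bar h_i=1$, so after a
refinement we may take $h_i=1$. The $e_{ij}$ are then $U(1)$-valued functions,
and \eqref{eq:iso} says $z=\delta e$. Thus $z$ fixes an element of $L(\bar P)$
exactly when $[z]=0$.
\end{proof}

For the second part of the theorem, let $(\bar g_{ij},\theta_i)$ be local data
of $\bar P_c$. Fix a Deligne cocycle
$\kappa=(F_{ijkl},\omega^1_{ijk},\omega^2_{ij},\cs(\theta_i))$ with
$[F]=\half p_1(\bar P)$. The cocycle conditions are
\begin{equation}\label{eq:kappa}
\delta F=1,\qquad \delta\omega^1=d\log F,\qquad
\delta\omega^2=-d\omega^1,\qquad \delta\,\cs(\theta)=d\omega^2.
\end{equation}
By Lemma \ref{lem:class} and \eqref{eq:fu}, after a refinement there is a
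precocycle $(g,u)$ whose defect is exactly $F$. Fix any such precocycle on a
good cover. It is the reference, left implicit in \cite{SXZ}, by which the
arrows of a lift are written as functions $f_{ijk}$. The {\bf lifts with
cocycle $\kappa$} are the descent data
\[
(\theta_i,B_i;\ g_{ij},A_{ij},\omega^2_{ij};\ f_{ijk}u_{ijk},\omega^1_{ijk})
\]
with the prescribed $\omega^1$ and $\omega^2$, on this cover or a refinement.
By \eqref{eq:fu}, \eqref{eq:1mor} and \eqref{eq:2mor}, they are the solutions
$(f,A,B)$ of
\begin{equation}\label{eq:fAB}
\delta f=F,\qquad \delta A+d\log f=\omega^1,\qquad \delta B-dA=\omega^2.
\end{equation}

\begin{thm}\label{thm:torsor}
If $\half p_1(\bar P)=0$, the action $(f,A,B)\mapsto(fz,A+\alpha,B+\beta)$ of
Deligne cocycles makes the isomorphism classes of lifts with cocycle $\kappa$
a torsor of $H^2(M,D_2)/I$.
\end{thm}
\begin{proof}
A solution of \eqref{eq:fAB} exists. Indeed, choose $f$ with $\delta f=F$. By
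\eqref{eq:kappa}, $\omega^1-d\log f$ is $\delta$-closed, so it equals some
$\delta A$. Then $\omega^2+dA$ is $\delta$-closed, so it equals some
$\delta B$.

The other solutions arise from this one by adding the solutions
$(z,\alpha,\beta)$ of the homogeneous system \eqref{eq:deligne}. This
multiplies the arrows by $z$ and adds $-d\beta$ to the curvature, so it is the
action of $\chi[z,\alpha,\beta]$ from Theorem \ref{thm:lift}. The classes of
solutions therefore form one orbit of $\operatorname{im}\chi\cong
H^2(M,D_2)/I$, and this group acts freely by the same theorem.
\end{proof}

\begin{rmk}\label{rmk:orbits}
Up to sign convention, the image of $\chi$ consists of the pairs whose two
entries have the same class in $H^3(M,\R)$ \cite{CS}. By Theorem
\ref{thm:lift}, the orbits of $H^2(M,D_2)$ in a nonempty $L(\bar P_c)$ thus
form a torsor of $H^3(M,\R)$. So the action is transitive on \emph{all} lifts
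if and only if $H^3(M,\R)=0$.\footnote{If no action is specified, the sentence
``all lifts form a torsor of $H^2(M,D_2)/I$'' is still true, for an
uninteresting reason. This group is an extension of $H^3(M,\Z)$ by the
divisible group $d\Omega^2(M)$, hence splits. The $\mathbb Q$-vector spaces
$d\Omega^2(M)$ and $\Omega^3_\cl(M)$ are both zero or both of dimension
continuum. So the group is abstractly isomorphic to
$H^3(M,\Z)\times\Omega^3_\cl(M)$.} For example, on the lifts of the trivial
flat bundle over $S^3$ the integral of $H$ takes every real value, while a
Deligne class changes it by an integer.
\end{rmk}

\begin{rmk}
Waldorf's geometric string structures form a torsor of the whole group
$H^2(M,D_2)$ \cite[Section 1.3]{Wal}, as do the trivializations of any
topologically trivial differential cocycle of degree four \cite{Red2}. The
proof of Proposition \ref{pro:split} shows why $I$ acts trivially here. The
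form $\omega^1$ in a 2-morphism absorbs any change of $A$, so only the
topological lift and its curvature survive.
\end{rmk}

\end{document}
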